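\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title{Polynomial-Time Capacity of Overloaded MIMO-NOMA: Optimality of Iterative LMMSE Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the uplink of a \emph{Multiple-Input Multiple-Output} system with \emph{Non-Orthogonal Multiple Access} (MIMO-NOMA), Rayleigh fading and pulse amplitude modulation (PAM). We ask which rates are achievable when the encoders and the receiver must run in time polynomial in the system size. The NP-hardness of multi-user detection does not answer this, since coding can make optimal detection unnecessary. We give a converse that covers every code and every receiver: a scheme that exceeds an explicit rate region yields an algorithm for the \emph{Learning With Errors} (LWE) problem. Assuming that LWE is hard, we prove the following to first order, at every polynomial signal-to-noise ratio (SNR). \emph{(i)} With $N_u$ users, $N_r$ antennas and $M$-PAM, the polynomial-time sum rate never exceeds $\frac{N_r}{2}\ln(N_uM^2)$, although the Shannon capacity with the same constellation keeps growing with the SNR. \emph{(ii)} In overloaded systems, iterative \emph{Linear Minimum Mean Square Error} (LMMSE) detection is within $\frac12\ln N_r$ nats per antenna of the best polynomial-time scheme. \emph{(iii)} When $\ln N_r=o(\ln N_u)$, where we use the subexponential form of the assumption, the entire polynomial-time capacity region is an explicit polymatroid, and iterative LMMSE detection achieves all of it. \emph{(iv)} With growing constellations, a gap to capacity appears at every constant load above one, and it cannot be proved without a hardness result for lattice decoding.
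\end{abstract}

\section{Introduction}
In the MIMO-NOMA uplink, $N_u$ single-antenna users share one time-frequency resource and transmit to a base station (BS) with $N_r$ antennas. The scheme is of most interest for massive connectivity, where the system is overloaded and $N_u$ is much larger than $N_r$. Its capacity region is classical \cite{ElGamal}. This paper determines how much of that region can be reached at low complexity.

\subsection{Challenge of Low-Complexity Reception}
Optimal multi-user detection is NP-hard \cite{Verdu,Micciancio}. Practical receivers therefore alternate between a linear detector and single-user decoders, and much work has gone into showing that this loses nothing. When such a receiver does fall short of capacity, it has not been possible to say whether a better code or a better detector would close the gap. To decide this, one needs a converse that holds for all efficient schemes and lies below the Shannon bound.

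\subsection{Background of Capacity-Achieving Iterative Receivers}
\subsubsection{Gaussian-Like Signaling}
Liu, Chi, Yuen, Guan and Li \cite{Liu2019} showed that iterative LMMSE detection with matched codes achieves the sum capacity of MIMO-NOMA, all maximal extreme points, and the whole two-user region. Wang \emph{et al.} \cite{Wang} extended the matching analysis to the whole region. These results use independence and Gaussian approximations for the messages, and \emph{Superposition Coded Modulation} (SCM) with an unlimited number of layers. Sparse regression codes with random dictionaries were recently designed for the same purpose \cite{Yan}. None of these schemes is restricted to a given constellation.

\subsubsection{Fixed Constellations}
At fixed load and SNR, approximate message passing with a matched code reaches the constrained capacity if its state evolution has a unique fixed point \cite{LiuAMP}. Extensions to other matrix ensembles and to user groups appear in \cite{LiuOAMP,Chi}. These works do not limit what other efficient schemes can do when the condition fails.

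\subsection{Gap Between Uncoded Detection and Coded Transmission}
The hardness of detection gives no rate bound, for three reasons.
\begin{itemize}
\item The code designer chooses the detection problems that the receiver will face. The scheme of \cite{Liu2019} reaches the sum capacity with a linear detector.
\item In an overloaded system each user has a very low rate, so its codewords are highly redundant.
\item A receiver need not detect symbols at all. It may, for example, decode integer combinations of codewords \cite{Zhan}.
\end{itemize}
We therefore argue about the channel itself. We construct a second channel that has a small Shannon capacity, but whose matrix cannot be efficiently distinguished from a Rayleigh matrix. An efficient scheme must perform equally well on the two.

\subsection{Relationship with Lattice Cryptography}
The tools for this construction come from cryptography. The LWE problem is due to Regev \cite{Regev}. Replacing a random matrix by an indistinguishable lossy one goes back to Peikert and Waters \cite{PW}, and we use the LWE version of \cite{GKPV,AKPW}. Brakerski and D\"ottling \cite{BD} combined that version with a Gaussian capacity bound to study imperfect secrets. The general principle that indistinguishability limits efficient coding goes back to Yao \cite{Yao}.

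Passing between modular and Gaussian samples by discrete Gaussian sampling is used in work on continuous LWE \cite{BRST,GVV}. The closest hardness results for wide Gaussian matrices are \cite{VV,BRVV}, which concern finding short integer vectors that the matrix maps near zero. Dean and Goldsmith \cite{Dean} proposed basing a cryptosystem on the hardness of MIMO detection. To our knowledge, none of these works bounds the rate of coded transmission.

\subsection{Contributions}
Consider first $N_u$ users with $M$-PAM, each received at SNR $P$ per antenna, where $M$ and $P$ are at most polynomial in $N_u$. Let $N_u\gg N_r\ln N_u$ and $N_r\gg \ln N_u$. Up to terms $o(N_r\ln N_u)$, the Shannon sum capacity with these inputs is
\begin{equation}\label{introC}
C=\tfrac{N_r}{2}\ln(1+N_uP).
\end{equation}
We show, to the same accuracy, that the largest sum rate achievable in polynomial time satisfies
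\begin{align}
C_{\poly}&\le\tfrac{N_r}{2}\ln\big(1+N_u\min\{P,M^2\}\big),\label{introU}\\
C_{\poly}&\ge\tfrac{N_r}{2}\ln\big(1+N_u\min\{P,M^2/N_r\}\big),\label{introL}
\end{align}
where \eqref{introU} assumes that LWE is hard. Thus, once the spacing of the constellation rises above the noise, more power does not help any efficient scheme. Our contributions are as follows.
\begin{enumerate}[a)]
\item A scheme that exceeds an explicit rate region, with any fixed probability of success, is converted into an algorithm for LWE (Theorem~\ref{thm:conv}). The transmitters may know the channel.
\item An iterative LMMSE scheme is shown to achieve a region of the same form (Theorem~\ref{thm:ach}). It has polynomial block length and complexity, and its analysis uses no Gaussian approximation.
\item The two regions coincide when $\ln N_r=o(\ln N_u)$. This determines the polynomial-time capacity region for user classes with arbitrary sizes, path losses and PAM orders (Theorem~\ref{thm:main}).
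\item The growing number of SCM layers used in \cite{Liu2019} is shown to be necessary. Feedback, user cooperation and reshaping a fixed constellation do not restore the growth of the rate with the SNR.
\item With growing constellations, a gap is established at constant load. There a polynomial-time algorithm for bounded distance decoding would close it.
\end{enumerate}

\emph{Comments:} Theorems~\ref{thm:conv} and \ref{thm:ach} are unconditional, while the resulting bound on $C_{\poly}$ depends on the hardness of LWE. All rates are determined to first order. When $N_r$ is a fixed power of $N_u$, the two bounds can differ, as in \eqref{introU} and \eqref{introL}. We obtain no gap for a fixed constellation at constant load.

Section II gives the model and the receiver. Section III proves the converse, and Section IV derives the polynomial-time capacity region. Section V treats properties and special cases.

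\section{System Model and Iterative LMMSE Detection}
The users form a fixed number $K$ of classes. Class $k$ has $U_k$ users with amplitude gain $g_k$, and $N_u=\sum_kU_k$. We use the real block-fading model
\begin{equation}\label{model}
\mathbf y_t=\sum_{k=1}^Kg_k\bH_k\mathbf x_{k,t}+\mathbf w_t,\qquad t=1,\dots,T .
\end{equation}
The matrix $\bH=[\bH_1,\dots,\bH_K]\in\mathbb R^{N_r\times N_u}$ has independent $\mathcal N(0,1)$ entries and is fixed during the block. Its columns are denoted by $\mathbf h_u$. The noise vectors $\mathbf w_t\sim\mathcal N(\mathbf 0,\mathbf I)$ are independent.

\subsection{Transmitters}
A user of class $k$ sends symbols from $\{\pm1,\pm3,\dots,\pm(M_k-1)\}$, where $M_k=2^{m_k}$ and $m_k\ge1$. Each symbol is a superposition
\[
x=\sum_{j=0}^{m_k-1}2^js_j,\qquad s_j\in\{\pm1\},
\]
of $m_k$ layers. We call $P_k=g_k^2M_k^2$ the SNR of the user. Messages are independent and uniform, and $R_k$ is the total rate of class $k$ in nats per channel use.

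The system grows with a parameter $N\to\infty$, according to
\begin{equation}\label{scaling}
\begin{aligned}
N_r&=N^{a+o(1)},& U_k&=N^{\nu_k+o(1)},\\
g_k^2&=N^{\gamma_k+o(1)},& M_k^2&=N^{\mu_k+o(1)}.
\end{aligned}
\end{equation}
Here $a,\nu_k,\mu_k\ge0$ and $\gamma_k\in\mathbb R$ are constants. A fixed constellation has $\mu_k=0$. We assume $N_r/\ln N\to\infty$ throughout. The system is \emph{overloaded} if $U_k/(N_r\ln N)\to\infty$ for every $k$. Rates are normalized as
\[
d_k=\frac{R_k}{\frac12N_r\ln N}.
\]

\subsection{Capacity Region of MIMO-NOMA}
We measure received power by its exponent in base $N$ and call this exponent a \emph{level}, in the spirit of \cite{ADT}. The noise lies at level $0$. The lowest layer of one user of class $k$ lies at level $\gamma_k$, and the whole class lies at level
\[
\tau_k=\gamma_k+\mu_k+\nu_k .
\]
For $s\in[-\infty,\infty)$ and $\cS\subseteq\{1,\dots,K\}$, define
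\begin{equation}\label{rank}
\begin{gathered}
I_k(s)=\{\ell\ge0:\ \gamma_k+s\le\ell\le\tau_k\},\\
f_s(\cS)=\Big|\bigcup_{k\in\cS}I_k(s)\Big|,
\end{gathered}
\end{equation}
where $|\cdot|$ is length. The function $f_s$ is monotone and submodular, so
\begin{equation}\label{region}
\cD_s=\Big\{\mathbf d\ge\mathbf 0:\ \sum_{k\in\cS}d_k\le f_s(\cS)\ \text{ for all }\cS\Big\}
\end{equation}
is a polymatroid. Note that $f_{-\infty}(\cS)=\max_{k\in\cS}\tau_k^+$, where $x^+=\max\{x,0\}$. This is the rank function for Gaussian inputs.

\begin{proposition}\label{prop:shannon}
In an overloaded system, the normalized Shannon region of class rates with the given PAM inputs converges to $\cD_{-\infty}$, in probability over $\bH$. If computation is unrestricted, block length polynomial in $N$ suffices.
\end{proposition}
\begin{IEEEproof}
See APPENDIX \ref{app:shannon}.
\end{IEEEproof}
Hence neither the constellation nor polynomial latency costs anything to first order.

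\subsection{Iterative Receiver}\label{sec:receiver}
The layers are grouped into \emph{stages}. Stage $i$ consists of layer $j_i$ of a set $\cU_i$ of users from one class $k$, and has received amplitude $\alpha_i=2^{j_i}g_k$. Layers that belong to no stage carry $+1$ and are subtracted at the outset.

The stages are processed in decreasing order of $i$, one per iteration. When stage $i$ is reached, the residual $\tilde{\mathbf y}_t$ contains the noise and the stages $i'\le i$. For independent uniform layer symbols its covariance is
\begin{equation}\label{Sigma}
\bm\Sigma_i=\mathbf I+\sum_{i'\le i}\alpha_{i'}^2\bH_{\cU_{i'}}\bH_{\cU_{i'}}^{T},
\end{equation}
where $\bH_{\cU}$ collects the columns in $\cU$. The LMMSE detector outputs
\begin{equation}\label{lmmse}
\hat s_{u,t}=\alpha_i\mathbf h_u^T\bm\Sigma_i^{-1}\tilde{\mathbf y}_t,\qquad u\in\cU_i .
\end{equation}
The single-user decoders then work in parallel. Each selects the codeword that has the largest correlation with its input, and the decoded signals are subtracted. This is the receiver structure of \cite{Liu2019}, with hard feedback for each layer.

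\subsection{Complexity and Key Assumption}
A \emph{scheme} consists of Boolean circuits for the encoders and the receiver, which may depend on $N$ in any way. An encoder reads its message, $\bH$, and shared and private random bits. The receiver reads $\bH$, all $\mathbf y_t$, and the shared bits. Real numbers are read through their binary digits. The division of a class's message bits among its users may also be computed from $\bH$.

The \emph{size} $\Gamma$ of a scheme is its total number of gates, inputs and outputs. Every computation that depends on $\bH$ counts toward $\Gamma$. The \emph{polynomial-time capacity region} $\cD_{\poly}$ is the closure of the set of normalized rates achievable with $\Gamma=\poly(N)$ and vanishing block error probability, averaged over $\bH$.

In the problem $\mathrm{LWE}(n,q)$, one is given a uniform matrix $\mathbf A\in\mathbb Z_q^{n\times N_u}$ and a row vector $\mathbf b\in\mathbb Z_q^{N_u}$. The task is to distinguish an independent uniform $\mathbf b$ from
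\[
\mathbf b=\mathbf s\mathbf A+\mathbf e\pmod q .
\]
Here $\mathbf s$ is uniform in $\mathbb Z_q^n$, and the entries of $\mathbf e$ are independent $\mathcal N(0,n)$ variables rounded to integers. The \emph{advantage} of a test is the absolute difference between its two acceptance probabilities.

\begin{assumption}\label{ass}
There is a sequence $n=o(N_r)$ with the following property. For every constant $b$, with $q$ the least prime above $N^b$, circuits of size $\poly(N)$ have advantage $N^{-\omega(1)}$ for $\mathrm{LWE}(n,q)$.
\end{assumption}

Take $n=\lceil\sqrt{N_r}\rceil$. For $a>0$, Assumption~\ref{ass} is then the standard LWE assumption with polynomial modulus. It is supported by reductions from worst-case lattice problems \cite{Regev,BLPRS}.

For $a=0$ we use the usual subexponential form. It states that, for some $\epsilon>0$ and $q\le2^{n^\epsilon}$, circuits of size $2^{n^\epsilon}$ have advantage at most $2^{-n^\epsilon}$. This implies Assumption~\ref{ass} whenever $N_r\ge(\ln N)^{3/\epsilon}$.

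\section{Lossy Channels and the Converse}
\subsection{From Modular Matrices to Fading Matrices}
Let $0<\Delta\le1/\ln N$ and $B\in\{0,\dots,q-1\}$. The random number $\mathrm{Lift}_\Delta(B)$ is generated in two steps. First draw $\xi$ uniformly from $[0,1)$. Then draw $h$ from the finite set
\begin{equation}\label{lift}
\Delta\Big(\mathbb Z+\frac{B+\xi}{q}\Big)\cap[-\ln N,\ln N]
\end{equation}
with probability proportional to $e^{-h^2/2}$.

\begin{lemma}\label{lem:lift}
If $B$ is uniform, then $\mathrm{Lift}_\Delta(B)$ is within total variation distance $N^{-\omega(1)}$ of $\mathcal N(0,1)$.
\end{lemma}
\begin{IEEEproof}
First omit the restriction to $[-\ln N,\ln N]$. The offset $\Delta(B+\xi)/q$ is uniform on $[0,\Delta)$. Hence $h$ has density $\varphi(h)/\Theta(h)$, where $\varphi$ is the standard normal density and
\begin{align*}
\Theta(h)&=\Delta\sum_{z\in\mathbb Z}\varphi(h+\Delta z)\\
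&=1+2\sum_{j\ge1}e^{-2\pi^2j^2/\Delta^2}\cos(2\pi jh/\Delta)
\end{align*}
by Poisson summation. Thus $\Theta=1+N^{-\omega(1)}$ uniformly in $h$. Imposing the restriction changes the law by at most the probability that $|h|>\ln N$, which is also $N^{-\omega(1)}$.
\end{IEEEproof}

Fix a nonempty set $\cS$ of classes, and split $\bigcup_{k\in\cS}[\gamma_k,\tau_k]$ into connected components. Let $[\gamma^{(c)},\tau^{(c)}]$, $c=1,\dots,C_\cS$, be the components whose left endpoint is positive. The classes in the $c$-th of these form \emph{group} $c$. The remaining classes of $\cS$ form group $0$, and $\tau^{(0)}$ is their largest $\tau_k^+$, or $0$ if there are none. Then
\begin{equation}\label{fsplit}
f_0(\cS)=\tau^{(0)}+\sum_{c\ge1}\big(\tau^{(c)}-\gamma^{(c)}\big).
\end{equation}
For $c\ge1$, put
\[
\lambda_c=\frac{1}{\ln N}\min_{k\text{ in group }c}g_k=N^{\gamma^{(c)}/2+o(1)} .
\]

Given $\mathbf B\in\{0,\dots,q-1\}^{N_r\times N_u}$, we build a channel matrix $\bH(\mathbf B)$ entry by entry, with independent randomness.
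\begin{itemize}
\item If user $u$ is in class $k$ of a group $c\ge1$, set $h_{iu}=\mathrm{Lift}_{\lambda_c/g_k}(B_{iu})$.
\item Otherwise, draw $h_{iu}$ from $\mathcal N(0,1)$ conditioned on $|h_{iu}|\le\ln N$.
\end{itemize}
By Lemma~\ref{lem:lift}, a uniform $\mathbf B$ gives a Rayleigh matrix up to total variation $o(1)$.

\subsection{Lattice Property}
Let $\mathbf F_c$ be the matrix formed by the blocks $g_k\bH_k$ of group $c$. Set
\[
b_0=1+a+\max_k\nu_k+\max_k\mu_k+\max_k\gamma_k^+ .
\]

\begin{lemma}\label{lem:lattice}
Let $n\le N_r$ and $q\ge N^{b_0}$, and let $N$ be large. Suppose that $\mathbf B=\mathbf S\mathbf A+\mathbf E\pmod q$, where $\mathbf S\in\mathbb Z^{N_r\times n}$, $\mathbf A\in\mathbb Z^{n\times N_u}$, and $\mathbf E$ is an integer matrix with $|E_{iu}|\le\sqrt n\ln N+1$. Then, for each $c\ge1$ and every vector $\mathbf x$ of PAM symbols of group $c$, the point $\mathbf F_c\mathbf x$ is within $\ell_\infty$ distance $1$ of
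\[
\Lambda_c=\lambda_c\big(\mathbb Z^{N_r}+q^{-1}\mathbf S\,\mathbb Z^n\big).
\]
The set $\Lambda_c$ is a union of at most $q^n$ translates of $\lambda_c\mathbb Z^{N_r}$.
\end{lemma}
\begin{IEEEproof}
A subscript $c$ selects the columns of group $c$. By \eqref{lift} and the congruence for $\mathbf B$,
\[
\mathbf F_c=\lambda_c\big(\mathbf Z+q^{-1}\mathbf S\mathbf A_c\big)+\lambda_cq^{-1}(\mathbf E_c+\bm\Xi),
\]
where $\mathbf Z$ is an integer matrix and $\bm\Xi$ has entries in $[0,1)$. The first term maps the integer vector $\mathbf x$ into $\Lambda_c$. The second maps it to a vector with entries of magnitude at most
\[
\lambda_cq^{-1}(\sqrt n\ln N+2)N_u\max_kM_k\le1 .
\]
Finally, $q^{-1}\mathbf S\mathbf z$ modulo $\mathbb Z^{N_r}$ depends only on $\mathbf z$ modulo $q$.
\end{IEEEproof}

In such a channel, the levels below $\gamma^{(c)}$ carry only $n\ln q$ nats about group $c$, up to lower-order terms, however small the noise is.

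\subsection{Outer Bound}
\begin{theorem}\label{thm:conv}
Fix $\delta,p>0$ and a set $\cS$ of classes. Let $n=o(N_r)$ and $N^{b_0}\le q\le N^{O(1)}$. Suppose that a scheme of size $\Gamma$, with any block length, has
\[
\sum_{k\in\cS}d_k\ge f_0(\cS)+\delta
\]
and decodes all messages of the classes in $\cS$ with probability at least $p$. Then, for large $N$, a circuit of size $\poly(\Gamma,N)$ has advantage at least $p/(2N_r)$ for $\mathrm{LWE}(n,q)$.
\end{theorem}
\begin{IEEEproof}
See APPENDIX \ref{app:conv}.
\end{IEEEproof}

Under Assumption~\ref{ass}, Theorem~\ref{thm:conv} is a strong converse: outside $\cD_0$, the success probability of every polynomial-size scheme tends to zero. It does not require the system to be overloaded.

\emph{Remark:} The best known algorithms for LWE with polynomial modulus take time exponential in $n$. Suppose that size $2^{n^{1-o(1)}}$ is necessary for inverse-polynomial advantage, and let $a>0$. Taking $n=\lceil N_r/\ln N\rceil$ shows that every reliable scheme outside $\cD_0$ has size at least $2^{N_r^{1-o(1)}}$.

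\section{Achievable Rate of Iterative LMMSE Detector}
\subsection{Rate of One Layer}
For $u\in\cU_i$, define
\[
\theta_u=\alpha_i^2\mathbf h_u^T\bm\Sigma_i^{-1}\mathbf h_u .
\]
The next lemma shows that this layer supports a rate close to $\theta_u/2$ with a small codebook.

\begin{lemma}\label{lem:layer}
Fix $\bH$ and $0<\eta<1/4$. Let the layers in all stages use independent codebooks of i.i.d.\ uniform signs, and let the true signals of the stages above $i$ be subtracted. Suppose that user $u\in\cU_i$ sends one of $L$ codewords of length $T_i$, where
\[
T_i\theta_u\ge\frac{2\ln L}{(1-\eta)^3}.
\]
Then its decoder errs with probability at most $2L^{-\eta^2}$.
\end{lemma}
\begin{IEEEproof}
By \eqref{Sigma} and \eqref{lmmse}, $\hat s_{u,t}=\theta_us_{u,t}+\zeta_t$, where $\zeta_t$ is independent of $s_{u,t}$, and $\hat s_{u,t}$ has variance $\theta_u$. Both $\hat s_{u,t}$ and $\zeta_t$ are linear combinations of independent signs and Gaussian variables. They are therefore symmetric, and their moment generating functions are at most $e^{\theta_uz^2/2}$. Different times are independent.

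The correlation with the transmitted word is $T_i\theta_u+\sum_ts_{u,t}\zeta_t$. By the Chernoff bound, it is at most $(1-\eta)T_i\theta_u$ with probability at most
\[
e^{-\eta^2T_i\theta_u/2}\le L^{-\eta^2}.
\]
Every other codeword is independent of the detector output. The probability that one of them has correlation at least $(1-\eta)T_i\theta_u$ is at most
\[
Le^{-(1-\eta)^2T_i\theta_u/2}\le L^{-\eta}.
\]
Adding the two bounds proves the lemma.
\end{IEEEproof}

Summing over a stage gives $\frac12\mathrm{Tr}\{\bm\Sigma_i^{-1}(\bm\Sigma_i-\bm\Sigma_{i-1})\}$. This is a discrete form of the area calculation in \cite{Liu2019}. Layering of this kind is classical \cite{RU,JB}. Here the layers must also fit inside the given constellations.

\subsection{Inner Bound}
\begin{theorem}\label{thm:ach}
In an overloaded system, every point of $\cD_a$ is approached by a polynomial-size scheme with the receiver of Section~\ref{sec:receiver} and $O(\ln N)$ iterations. The encoders do not use $\bH$, and all users of a class have the same rate.
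\end{theorem}
\begin{IEEEproof}
See APPENDIX \ref{app:ach}.
\end{IEEEproof}

\subsection{Achieving the Polynomial-Time Capacity Region}
\begin{theorem}\label{thm:main}
In an overloaded system, under Assumption~\ref{ass},
\[
\cD_a\subseteq\cD_{\poly}\subseteq\cD_0 .
\]
In particular, if $N_r=N^{o(1)}$, then $\cD_{\poly}$ is the set of $\mathbf d\ge\mathbf 0$ such that
\begin{equation}\label{main}
\sum_{k\in\cS}d_k\le\Big|\,[0,\infty)\cap\bigcup_{k\in\cS}[\gamma_k,\tau_k]\,\Big|\quad\text{for all }\cS,
\end{equation}
and iterative LMMSE detection achieves this whole region.
\end{theorem}
\begin{IEEEproof}
The first inclusion is Theorem~\ref{thm:ach}. If the second failed, a polynomial-size scheme with vanishing error would violate a constraint of $\cD_0$ by a fixed amount. Theorem~\ref{thm:conv} with $p=1/2$ would then contradict Assumption~\ref{ass}.
\end{IEEEproof}

With unlimited computation, class $k$ can use every level between the noise and its total power. In polynomial time, it can use only the levels between its constellation spacing and its total power. For $a>0$, the two bounds in Theorem~\ref{thm:main} differ by at most $a|\cS|$ in the constraint for $\cS$.

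\section{Important Properties and Special Cases}
Assumption~\ref{ass} is in force in this section, except in Proposition~\ref{prop:bdd}. The system is overloaded in the first two subsections.

\subsection{Symmetric MIMO-NOMA}
Let $K=1$ and $N=N_u$. Then
\[
f_{-\infty}=\tau^+,\qquad f_s=\min\{\tau^+,\ \mu+1-s\}\quad(0\le s\le1).
\]
Proposition~\ref{prop:shannon} and Theorem~\ref{thm:main} give \eqref{introC}--\eqref{introL}.

For example, take binary inputs, $N_u=N_r^2$ and $P=N_u^\gamma$ with $\gamma>0$. The normalized Shannon capacity is $1+\gamma$. Under the standard LWE assumption, the normalized polynomial-time capacity lies between $1/2$ and $1$ for every $\gamma$. The ratio of the two capacities is thus unbounded.

\subsection{Number of Layers and Power Differences}
\begin{corollary}\label{cor:layers}
If $\gamma_k>0$ for some $k$, then $\cD_{\poly}$ is strictly smaller than the Shannon region. If $\gamma_k\le-a$ for all $k$, the two regions are equal. For $a=0$, the Shannon sum capacity is achievable in polynomial time if and only if the intervals $I_k(0)$ cover $[0,\max_k\tau_k^+]$ up to a set of length zero.
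\end{corollary}
\begin{IEEEproof}
If $\gamma_k>0$, then $f_0(\{k\})=\tau_k-\gamma_k<f_{-\infty}(\{k\})$. If all $\gamma_k\le-a$, then $f_a=f_{-\infty}$. The last claim follows from \eqref{main} with $\cS=\{1,\dots,K\}$.
\end{IEEEproof}

The condition $\gamma_k\le0$ says that $m_k\ge\frac12\log_2P_k-o(\ln N)$. Any efficient PAM scheme that achieves the whole Shannon region needs this many layers. By Proposition~\ref{prop:shannon}, one layer suffices without the complexity constraint.

As an example, take two binary classes with $a=0$, $\nu_1=\nu_2=1$, $\gamma_1=0$ and $\gamma_2=\gamma>0$. The Shannon region is given by $d_1\le1$ and $d_1+d_2\le1+\gamma$. The polynomial-time region is given by
\[
d_1\le1,\qquad d_2\le1,\qquad d_1+d_2\le1+\min\{\gamma,1\}.
\]
For $\gamma\le1$, the power difference makes the sum capacity efficiently achievable. The maximal extreme point $(0,1+\gamma)$ remains out of reach.

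\subsection{Cooperation, Feedback and Other Constellations}
\begin{corollary}\label{cor:coop}
Let $K=1$. The following bounds hold for all reliable polynomial-size schemes and every $\gamma$.
\begin{enumerate}[(i)]
\item If the users encode jointly, with causal feedback of the channel outputs, then $d\le\mu+2\nu+o(1)$.
\item If the users encode separately, with a common constellation of a fixed number $M\ge2$ of arbitrary points in $[-1,1]$, then $d\le(M-1)\nu+o(1)$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See APPENDIX \ref{app:coop}.
\end{IEEEproof}
Part (i) also bounds the sum rate of a downlink with $N_u$ transmit antennas driven by low-resolution converters, since cooperation among the receivers can only help.

\subsection{Constant Load and the Need for a Lattice Assumption}
Let $K=1$, $N_r=N$ and $N_u=\lfloor\beta N\rfloor$, with constants $\beta>1$ and $\mu>0$. Theorem~\ref{thm:conv} limits every efficient scheme to $d\le\mu+1$, for every $\gamma$.

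For comparison, consider \emph{Bounded Distance Decoding} with exponent $\kappa$, written $\mathrm{BDD}_\kappa$. Its input is a lattice of rank $r$ and minimum distance $\lambda_1$, together with a point within distance $\lambda_1r^{-\kappa}$ of the lattice. Its output is the closest lattice point.

\begin{proposition}\label{prop:bdd}
Let $\kappa\ge1$ and $\gamma>\beta(\mu+2\kappa+1)+2\kappa+1$. Then uncoded transmission achieves $d=\beta\mu$ with vanishing error, using a polynomial-time receiver that makes one call to $\mathrm{BDD}_\kappa$.
\end{proposition}
\begin{IEEEproof}
See APPENDIX \ref{app:bdd}.
\end{IEEEproof}

The rate $\beta\mu$ is the largest that the constellation permits, so it is the Shannon capacity. There is therefore a computational gap whenever $(\beta-1)\mu>1$, and the ratio $\beta\mu/(\mu+1)$ approaches the load $\beta$ as $\mu$ grows. On the other hand, a polynomial-time algorithm for $\mathrm{BDD}_\kappa$, for any one $\kappa$, would close this gap at large $\gamma$. An unconditional proof of $\cD_{\poly}\subseteq\cD_0$ would thus establish the worst-case hardness of lattice decoding within every polynomial factor.

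\section{Conclusion}
Assuming that LWE is hard, no combination of polynomial-time codes and receivers reaches the capacity region of overloaded MIMO-NOMA once the constellation spacing is polynomially above the noise. When $N_r=N^{o(1)}$, the region that can be reached is the polymatroid \eqref{main}, and iterative LMMSE detection achieves it. This receiver is therefore optimal to first order among efficient receivers, even where it is far from the Shannon limit.

Two questions remain. The first is whether $\cD_{\poly}=\cD_a$ when $a>0$. The second is whether a similar converse holds for fixed constellations at constant load and SNR, where the fixed-point condition of \cite{LiuAMP} fails.

\appendices
\section{Proof of Proposition \ref{prop:shannon}}\label{app:shannon}
Fix $\bH$, and let $I_\cS=I(\mathbf X_\cS;\mathbf Y|\mathbf X_{\cS^c})$ for a set $\cS$ of classes. For independent inputs, the achievable user rates form a polymatroid \cite{ElGamal}. Decoding orders that keep each class together show that the class rates fill the polymatroid with rank function $I_\cS$. It suffices to estimate this function.

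For any independent inputs, the Gaussian entropy bound gives
\[
I_\cS\le\frac{N_r}{2}\ln\Big(1+\frac1{N_r}\sum_{k\in\cS}g_k^2M_k^2\|\bH_k\|_F^2\Big).
\]
With probability tending to one, the right side is $\frac{N_r}{2}(f_{-\infty}(\cS)+o(1))\ln N$.

For the lower bound use uniform inputs. Let $\mathbf x,\mathbf x'$ be independent input vectors for $\cS$, and let $\mathbf v$ have entries $g_k(x_u-x'_u)$, where $k$ is the class of $u$. Jensen's inequality bounds the differential entropy of a density $p$ below by $-\ln\int p^2$. Hence
\[
I_\cS\ge-\ln Z-\frac{N_r}{2}\ln\frac e2,\qquad Z=\E_{\mathbf v}\,e^{-\|\bH_\cS\mathbf v\|^2/4}.
\]
Moreover, $\E_\bH Z=\E(1+\|\mathbf v\|^2/2)^{-N_r/2}$.

Take $k\in\cS$ with the largest $\tau_k$. Each user of this class has $|x_u-x'_u|\ge M_k/2$ with probability at least $1/4$. By Hoeffding's inequality, at least $U_k/8$ users do so, except with probability $e^{-U_k/32}$. Thus
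\[
\E_\bH Z\le e^{-U_k/32}+\big(1+g_k^2M_k^2U_k/64\big)^{-N_r/2}.
\]
Markov's inequality gives $Z\le e^{N_r}\E_\bH Z$ with probability at least $1-e^{-N_r}$. Since $U_k/(N_r\ln N)\to\infty$, we obtain $I_\cS\ge\frac{N_r}{2}(\tau_k^+-o(1))\ln N$.

Finally, under successive decoding each user sees a memoryless channel with $M_k$ equiprobable inputs. Its information density has variance $O(\ln^2N)$. Reduce each rate by $1/N_u$, which costs at most one nat in total. Random coding and Chebyshev's inequality give total error probability
\[
O(N_u^3\ln^2N/T)+N_ue^{-T/(2N_u)},
\]
which vanishes for $T=NN_u^3$. Time sharing among at most $K!$ orders completes the proof.

\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}
Consider the following test on $\mathbf B$. It builds $\bH(\mathbf B)$, draws the messages, the random bits and the noise, and runs the scheme on \eqref{model}. It accepts if all messages of $\cS$ are decoded correctly. By Lemma~\ref{lem:lift}, it accepts a uniform $\mathbf B$ with probability at least $p-o(1)$.

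Now let $\mathbf B=\mathbf S\mathbf A+\mathbf E\pmod q$, where the rows are LWE vectors with a common $\mathbf A$ and independent secrets and errors. We show that the test accepts with probability $o(1)$.

\subsubsection*{Step 1: Conditioning}
With probability $1-o(1)$, the matrix $\mathbf E$ satisfies the bound in Lemma~\ref{lem:lattice}. Condition on such an $\mathbf E$, on $\mathbf S$, $\mathbf A$ and $\bH$, on the shared bits, and on the messages and private bits of the users outside $\cS$. The codewords of the users in $\cS$ are then independent, and the receiver is a deterministic function of $\mathbf y$.

Let $D=N_rT$, and stack all signals over time into $\mathbb R^D$. Then
\[
\mathbf y=\mathbf y^{\circ}+\sum_{c\ge0}\mathbf r_c+\mathbf w,
\]
where $\mathbf y^\circ$ is fixed and $\mathbf r_c=(\mathbf F_c\mathbf x_{c,t})_{t\le T}$ is the signal of group $c$.

\subsubsection*{Step 2: Typical signals}
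All entries of $\bH$ have magnitude at most $\ln N$. Independence of the codewords gives
\begin{equation}\label{variance}
\begin{gathered}
\E\|\mathbf r_c-\E\mathbf r_c\|^2\le DV_c,\\
V_c=\ln^2N\sum_{k\text{ in group }c}U_kg_k^2M_k^2\le N^{\tau^{(c)}+o(1)}.
\end{gathered}
\end{equation}
By Markov's inequality, except with probability $(K+2)/\ln N$,
\begin{equation}\label{typical}
\begin{aligned}
\|\mathbf r_c-\E\mathbf r_c\|^2&\le DV_c\ln N\quad\text{for all }c,\\
\|\mathbf w\|^2&\le D\ln N .
\end{aligned}
\end{equation}

\subsubsection*{Step 3: Volume of the output set}
A ball of radius $\rho\sqrt D$ in $\mathbb R^D$ has volume at most $(\sqrt{2\pi e}\,\rho)^D\le(5\rho)^D$. It contains at most $(5(\rho/\lambda+1))^D$ points of any translate of $\lambda\mathbb Z^D$. Indeed, the cubes of side $\lambda$ centered at these points are disjoint and lie in a ball of radius $(\rho+\lambda/2)\sqrt D$.

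For $c\ge1$, put $\rho_c=\sqrt{V_c\ln N}+1$. Let $\mathcal P_c$ be the set of points of the product $\Lambda_c\times\dots\times\Lambda_c$, with $T$ factors, that lie within distance $\rho_c\sqrt D$ of $\E\mathbf r_c$. By Lemma~\ref{lem:lattice},
\[
|\mathcal P_c|\le q^{nT}\big(5(\rho_c/\lambda_c+1)\big)^D .
\]
Under \eqref{typical}, the same lemma places $\mathbf r_c$ within distance $\sqrt D$ of $\mathcal P_c$.

Put $\rho_0=\sqrt{V_0\ln N}+\sqrt{\ln N}+K$. Let $\mathcal Y$ be the union of the balls of radius $\rho_0\sqrt D$ centered at the points of
\[
\mathbf y^\circ+\E\mathbf r_0+\sum_{c\ge1}\mathcal P_c .
\]
This set does not depend on the messages of $\cS$, and \eqref{typical} implies $\mathbf y\in\mathcal Y$. Using \eqref{fsplit} and $n\ln q=o(N_r\ln N)$, we obtain
\begin{align}
\ln\mathrm{Vol}(\mathcal Y)&\le KnT\ln q+D\ln(5\rho_0)\nonumber\\
&\quad+D\sum_{c\ge1}\ln\big(5(\rho_c/\lambda_c+1)\big)\nonumber\\
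&\le\tfrac D2\big(f_0(\cS)+o(1)\big)\ln N .\label{volume}
\end{align}
The $o(1)$ term is uniform in $T$ and in the conditioning.

\subsubsection*{Step 4: Packing}
Given the messages, $\mathbf y$ has a density bounded by $(2\pi)^{-D/2}\le1$. The decoding sets of different message tuples of $\cS$ are disjoint. There are at least $\exp\{\frac D2(f_0(\cS)+\delta)\ln N\}$ such tuples, all equally likely. By \eqref{volume},
\[
\Pr\{\text{accept},\ \mathbf y\in\mathcal Y\}\le\exp\big\{-\tfrac D2(\delta-o(1))\ln N\big\}\to0 .
\]
Together with Step 2, this shows that the test accepts with probability $o(1)$.

\subsubsection*{Step 5: Hybrid argument}
Replace the $N_r$ uniform rows of $\mathbf B$ by LWE rows, one at a time. Some replacement changes the acceptance probability by at least $(p-o(1))/N_r$. Given an instance $(\mathbf A,\mathbf b)$, place $\mathbf b$ in that row, generate the other rows from $\mathbf A$ as the hybrid requires, and run the test.

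It remains to implement the test as a circuit. The set \eqref{lift} has $\poly(N)$ elements, and $T\le\Gamma$. The scheme reads finitely many digits of real variables whose densities are bounded by $\poly(N)$. Working with $\poly(\Gamma,N)$ digits therefore reproduces what it reads up to exponentially small total variation. The resulting circuit has size $\poly(\Gamma,N)$ and advantage at least $p/(2N_r)$.

\section{Proof of Theorem \ref{thm:ach}}\label{app:ach}
Fix $\mathbf d\in\cD_a$ and $0<\eta<1/4$.

\subsubsection*{Step 1: Allocating levels}
Every point of a polymatroid is dominated by a convex combination of its greedy vertices \cite{Edmonds}. For $f_a$, a greedy vertex corresponds to an order of the classes, in which each level goes to the first class whose interval $I_k(a)$ contains it.

Cut the level axis at all endpoints of these intervals, and divide each piece according to the weights of the convex combination. This gives disjoint sets $J_k\subseteq I_k(a)$, each a finite union of intervals, with $|J_k|\ge d_k$. After shrinking them slightly, we have for some $\delta>0$
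\[
|J_k|\ge d_k-\eta,\qquad J_k\subseteq[\gamma_k+a+\delta,\ \tau_k-\delta]\cap[0,\infty).
\]

\subsubsection*{Step 2: Forming stages}
Let $v_i=(1+\eta)^i$ for $i\ge0$. Assign stage $i$ to class $k$ if $\ln v_i/\ln N\in J_k$, and leave it empty if there is no such class. There are $O(\ln N)$ nonempty stages, and class $k$ receives at least $(|J_k|-o(1))\eta^{-1}\ln N$ of them.

For a stage of class $k$, let $j_i$ be the least $j\ge0$ such that $v_i\le4^jg_k^2U_k/2$. Since $v_i\le N^{\tau_k-\delta}$, we have $j_i\le m_k-1$ for large $N$. The stage will use
\[
u_i=\lfloor\eta v_i/\alpha_i^2\rfloor
\]
users. If $j_i=0$, then $u_i\ge N^{a+\delta-o(1)}$. If $j_i>0$, minimality gives $u_i\ge\eta U_k/8-1$. In both cases $u_i/N_r\to\infty$, uniformly in $i$.

We have $1+\sum_{i'\le i}\eta v_{i'}=v_{i+1}$. Hence the stages that share a class $k$ and a layer $j$ need at most $(1+\eta)U_k/2\le U_k$ users in total. We can therefore choose sets $\cU_i$ of size $u_i$ so that no layer of any user is used twice.

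The block consists of $\prod_kU_k$ frames of equal length. From one frame to the next, the user labels are shifted cyclically within each class. All users of a class then have the same rate.

\subsubsection*{Step 3: Detector output}
We use the standard Gaussian bounds \cite{DS,LM}
\begin{align*}
\Pr\{\|\bH_{\cU}\|>\sqrt{|\cU|}+2\sqrt{N_r}\}&\le e^{-N_r/2},\\
\Pr\{\|\mathbf h_u\|^2<(1-\eta/2)N_r\}&\le e^{-\eta^2N_r/16}.
\end{align*}
Only polynomially many sets and users occur, and $N_r/\ln N\to\infty$. With probability $1-o(1)$, none of these events occurs. In that case
\[
\|\bm\Sigma_i\|\le1+(1+o(1))\sum_{i'\le i}\eta v_{i'}\le(1+o(1))v_{i+1}.
\]For large $N$ and all $u\in\cU_i$, it follows that
\[
\theta_u\ge\frac{\alpha_i^2\|\mathbf h_u\|^2}{\|\bm\Sigma_i\|}\ge\bar\theta_i:=\frac{(1-\eta)\alpha_i^2N_r}{v_{i+1}} .
\]
By the choice of $u_i$,
\begin{equation}\label{stagerate}
u_i\bar\theta_i=(1-o(1))\frac{1-\eta}{1+\eta}\,\eta N_r .
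\end{equation}
In particular, $\bar\theta_i=o(1)$ and $1/\bar\theta_i=O(N_u)$.

\subsubsection*{Step 4: Codes}
Let $L=2^{\lceil\kappa\log_2N\rceil}$, with a constant $\kappa$ chosen below. Set
\[
T_i=\Big\lceil\frac{2\ln L}{(1-\eta)^3\bar\theta_i}\Big\rceil,\qquad T_{\rm f}=\lceil1/\eta\rceil\max_iT_i ,
\]
where $T_{\rm f}$ is the frame length. In each frame, every layer of stage $i$ sends $\lfloor T_{\rm f}/T_i\rfloor$ words, each from a fresh random codebook of size $L$. The remaining positions carry shared random signs, which are subtracted with the stage.

By \eqref{stagerate}, each nonempty stage has rate at least $(1-O(\eta))\eta N_r/2$. Class $k$ therefore has normalized rate at least $(1-O(\eta))(d_k-\eta)-o(1)$.

Since $T_{\rm f}/T_i=O(N_u)$, the block contains at most $N^{\kappa_0}$ words for large $N$, where $\kappa_0$ does not depend on $\kappa$. The receiver errs only if some word would be decoded wrongly with the true higher stages subtracted. By Lemma~\ref{lem:layer}, this has probability at most $2N^{\kappa_0-\kappa\eta^2}$. Choose $\kappa>(\kappa_0+1)/\eta^2$.

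The block length, the codebooks, the matrix inversions and the correlations all have polynomial size or cost. Arithmetic with $\poly(N)$ digits moves the thresholds in the proof of Lemma~\ref{lem:layer} by exponentially small amounts, so the error probability still vanishes. Letting $\eta\to0$ completes the proof.

\section{Proof of Corollary \ref{cor:coop}}\label{app:coop}
We modify Steps 2 and 3 of APPENDIX \ref{app:conv}. There is a single group, with matrix $\mathbf F$ and signal $\mathbf r$.

For (i), every coordinate of $\mathbf r$ has magnitude at most $N_ugM\ln N$. Replace $\E\mathbf r$ by $\mathbf 0$ and the variance bound \eqref{variance} by $V=(N_ugM\ln N)^2$. Independence is no longer needed. The exponent in \eqref{volume} becomes $\mu+2\nu$ if $\gamma>0$, and is at most this value if $\gamma\le0$. With feedback, the density of $\mathbf y$ given the message and the random bits is a product of $T$ Gaussian densities. The bound in Step 4 therefore still holds.

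For (ii), if $\gamma\le0$, the argument for group $0$ gives the exponent $(\gamma+\nu)^+\le\nu$. Let $\gamma>0$, and let the constellation points be $z_1,\dots,z_M$. Write
\[
\mathbf F\mathbf x_t=z_1\mathbf F\mathbf 1+\sum_{j=2}^M(z_j-z_1)\mathbf F\mathbf 1_{j,t},
\]
where $\mathbf 1_{j,t}$ is the indicator vector of the users that send $z_j$ at time $t$. These are integer vectors with independent entries, so the proofs of Lemma~\ref{lem:lattice} and \eqref{variance} apply to each of them. Each $j$ contributes a set $\mathcal P_j$ with $\ln|\mathcal P_j|\le\frac D2(\nu+o(1))\ln N$. Take $\mathcal Y$ to be the union of the balls of radius $(\sqrt{\ln N}+2M)\sqrt D$ centered at the fixed term plus the points of $\sum_{j\ge2}(z_j-z_1)\mathcal P_j$. The exponent in \eqref{volume} becomes $(M-1)\nu$.

\section{Proof of Proposition \ref{prop:bdd}}\label{app:bdd}
Take $T=1$. The normalized rate is $N_u\ln M/(\frac N2\ln N)\to\beta\mu$. Consider the lattice
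\[
\Lambda=\{(\mathbf z/M,\ g\bH\mathbf z):\ \mathbf z\in\mathbb Z^{N_u}\},
\]
which has rank $N_u$. With probability $1-o(1)$, the point $(\mathbf 0,\mathbf y)$ is within distance $\sqrt{N_u+2N}\le2\sqrt{N_u}$ of the lattice point given by $\mathbf z=\mathbf x$.

Put $\rho=2N_u^{\kappa+1/2}$. A nonzero lattice vector of length at most $\rho$ requires $\|\mathbf z\|\le M\rho$ and $\|g\bH\mathbf z\|\le\rho$. At most $(3M\rho)^{N_u}$ integer vectors satisfy the first condition. Each nonzero one satisfies the second with probability at most $(\rho/g)^N$, because the $N$ entries of $g\bH\mathbf z$ are independent Gaussians of variance at least $g^2$.

The product of these two bounds is
\[
\exp\Big\{\frac{N\ln N}{2}\big(\beta(\mu+2\kappa+1)+2\kappa+1-\gamma+o(1)\big)\Big\},
\]
which tends to zero. Hence $\lambda_1>\rho$ with probability $1-o(1)$, and $\mathrm{BDD}_\kappa$ returns the transmitted point. Rounding $\bH$ and $\mathbf y$ to $\poly(N)$ digits changes the relevant lengths by exponentially small amounts and does not affect the conclusion.

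\begin{thebibliography}{99}
\bibitem{ElGamal} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{Verdu} S. Verd\'u, ``Computational complexity of optimum multiuser detection,'' \emph{Algorithmica}, vol. 4, 1989.
\bibitem{Micciancio} D. Micciancio, ``The hardness of the closest vector problem with preprocessing,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, 2001.
\bibitem{Liu2019} L. Liu, Y. Chi, C. Yuen, Y. L. Guan, and Y. Li, ``Capacity-achieving MIMO-NOMA: Iterative LMMSE detection,'' \emph{IEEE Trans. Signal Process.}, vol. 67, 2019, arXiv:1901.09807.
\bibitem{Wang} X. Wang, C. Liang, L. Ping, and S. ten Brink, ``Achievable rate region for iterative multi-user detection via low-cost Gaussian approximation,'' arXiv:1907.11518, 2019.
\bibitem{Yan} H. Yan, L. Liu, Y. Liu, B. \c{C}akmak, and G. Caire, ``Capacity-region-achieving sparse regression codes for MIMO multiple-access channels,'' arXiv:2604.11062, 2026.
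\bibitem{LiuAMP} L. Liu, C. Liang, J. Ma, and L. Ping, ``Capacity optimality of AMP in coded systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{LiuOAMP} L. Liu, S. Liang, and L. Ping, ``On capacity optimality of OAMP: Beyond IID sensing matrices and Gaussian signaling,'' \emph{IEEE Trans. Commun.}, vol. 72, 2024.
\bibitem{Chi} Y. Chi, L. Liu, G. Song, Y. Li, Y. L. Guan, and C. Yuen, ``Constrained capacity optimal generalized multi-user MIMO: A theoretical and practical framework,'' \emph{IEEE Trans. Commun.}, vol. 70, 2022.
\bibitem{Zhan} J. Zhan, B. Nazer, U. Erez, and M. Gastpar, ``Integer-forcing linear receivers,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{Regev} O. Regev, ``On lattices, learning with errors, random linear codes, and cryptography,'' \emph{J. ACM}, vol. 56, 2009.
\bibitem{PW} C. Peikert and B. Waters, ``Lossy trapdoor functions and their applications,'' in \emph{Proc. STOC}, 2008.
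\bibitem{GKPV} S. Goldwasser, Y. Kalai, C. Peikert, and V. Vaikuntanathan, ``Robustness of the learning with errors assumption,'' in \emph{Proc. Innovations in Computer Science}, 2010.
\bibitem{AKPW} J. Alwen, S. Krenn, K. Pietrzak, and D. Wichs, ``Learning with rounding, revisited,'' in \emph{Proc. CRYPTO}, 2013.
\bibitem{BD} Z. Brakerski and N. D\"ottling, ``Hardness of LWE on general entropic distributions,'' in \emph{Proc. EUROCRYPT}, 2020.
\bibitem{Yao} A. C. Yao, ``Theory and applications of trapdoor functions,'' in \emph{Proc. FOCS}, 1982.
\bibitem{BRST} J. Bruna, O. Regev, M. J. Song, and Y. Tang, ``Continuous LWE,'' in \emph{Proc. STOC}, 2021.
\bibitem{GVV} A. Gupte, N. Vafa, and V. Vaikuntanathan, ``Continuous LWE is as hard as LWE \& applications to learning Gaussian mixtures,'' in \emph{Proc. FOCS}, 2022.
\bibitem{VV} N. Vafa and V. Vaikuntanathan, ``Symmetric perceptrons, number partitioning and lattices,'' in \emph{Proc. STOC}, 2025.
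\bibitem{BRVV} A. Bogdanov, A. Rosen, N. Vafa, and V. Vaikuntanathan, ``Adaptive robustness of hypergrid Johnson--Lindenstrauss,'' preprint, 2025.
\bibitem{Dean} T. R. Dean and A. J. Goldsmith, ``Physical-layer cryptography through massive MIMO,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{BLPRS} Z. Brakerski, A. Langlois, C. Peikert, O. Regev, and D. Stehl\'e, ``Classical hardness of learning with errors,'' in \emph{Proc. STOC}, 2013.
\bibitem{RU} B. Rimoldi and R. Urbanke, ``A rate-splitting approach to the Gaussian multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
\bibitem{JB} A. Joseph and A. R. Barron, ``Fast sparse superposition codes have near exponential error probability for $R<\mathcal C$,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
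\bibitem{Edmonds} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\bibitem{DS} K. R. Davidson and S. J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol. 1. North-Holland, 2001.
\bibitem{LM} B. Laurent and P. Massart, ``Adaptive estimation of a quadratic functional by model selection,'' \emph{Ann. Statist.}, vol. 28, 2000.
\end{thebibliography}

\end{document}
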